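\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\stan}{stan}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Claim}{Claim}
\newtheorem*{Claim1}{Claim 1}
\newtheorem*{Claim2}{Claim 2}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newcommand{\blocktext}{}
\newtheorem*{blocktheorem}{\blocktext}
\newenvironment{block}[1]{\renewcommand{\blocktext}{#1}\begin{blocktheorem}}{\end{blocktheorem}}

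\title[The long-time curvature estimate by descent]{Perelman's long-time curvature estimate by descent on thick points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a 3 dimensional Ricci flow with surgery, a small ball with lower bounds on volume and sectional curvature has bounded curvature. We give a simpler proof of this estimate of Perelman, in Bamler's version for flows that may be non-compact or have a boundary. We show by descent that no small ball is non-collapsed at the scale of its negative curvature. The argument does not use the standard solution or the structure theory of $\kappa$-solutions, and it constructs no new canonical neighborhoods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we give a new proof of the main estimate of Bamler's paper \cite{B}, Proposition 3.2 there. That estimate extends \cite[6.8]{P2} to Ricci flows with surgery whose time-slices may be non-compact or have a boundary. Section \ref{sec:def} contains the definitions and the results that we quote. Section \ref{sec:statement} states the estimate, with the hypotheses, conclusions and dependence of constants of \cite{B}. Section \ref{sec:proof} proves it.

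For the following outline, think of a smooth flow on a closed 3-manifold, and of scales that are small compared with $\sqrt t$. A space-time point $z$ has two natural scales. One is the largest radius $q(z)$ of a backward parabolic neighborhood on which $|{\Rm}|\le q(z)^{-2}$. The other is the largest radius $\rho(z)$ of a ball on which $\sec\ge-\rho(z)^{-2}$. We call $z$ \emph{thick} if this ball has volume comparable to $\rho(z)^3$.

\begin{block}{Result I: The curvature estimate (Theorem \ref{Thm:main}, subsection \ref{subsec:statement})}
\textit{If $s\le\rho(z)$ and $\vol B(z,s)\ge ws^3$, then $q\ge c(w,A)s$ on $B(z,As)$.}

By Hamilton--Ivey pinching, it follows that there are no thick points at small scales. We reverse this order: we rule out thick points and deduce the curvature bound. This rests on the next three results.
\end{block}

\begin{block}{Result II: High curvature comes from an earlier thick point (Lemma \ref{Lem:back}, subsection \ref{subsec:back})}
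\textit{Under the hypotheses of Result I, either $q(z)\ge c(w)s$, or the worldline of $z$ passed through a thick point with $\rho\le s/2$ shortly before.}
\end{block}

\begin{block}{Result III: Without thick points, geodesics run through tubes (Lemma \ref{Lem:narrow}, subsection \ref{subsec:narrow})}
\textit{In a $\kappa$-noncollapsed region without thick points, a minimizing geodesic from large $q$ to small $q$ runs, at the intermediate scales, through a tube of width $O(q)$.}

This follows from the splitting theorem and the Cohn-Vossen inequality in a single time-slice. We do not need the tube to be round.
\end{block}

\begin{block}{Result IV: Tubes do not close up at bounded distance (Lemma \ref{Lem:horn}, subsection \ref{subsec:horn})}
\textit{Along such a tube, $q$ cannot drop by an arbitrarily large factor within bounded distance.}
\end{block}

Now take a thick point near which there is no thick point with half its value of $\rho$. Results II--IV bound the curvature on its ball of radius $\frac32\rho$, and then pinching contradicts the definition of $\rho$. This argument needs $\kappa$-noncollapsing, which $\LL$-geometry provides near any point with controlled geometry. A second, short descent produces such a point.

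The proof in \cite{B} follows \cite[sec 6]{P2} and \cite{KL}, and we know of no essentially different one. The recent formalization \cite{Lean} also describes its route as that of Hamilton and Perelman. For smooth closed flows, a related backward estimate has been obtained from heat kernel theory, see \cite[Theorem 2.47]{B2} and \cite[Appendix B]{HY}. The following parts of the usual proof are absent from ours.
\begin{enumerate}[label=(\arabic*)]
\item The construction of canonical neighborhoods at a scale independent of the given one \cite[Lemma 3.11(a)]{B}. With it go the compactness and the neck--cap description of $\kappa$-solutions \cite[Lemma 3.8]{B}, and the argument that bounds the curvature of a blow-up limit at infinity and extends the limit to an ancient solution \cite[Lemma 3.10]{B}. The only fact about ancient solutions that we quote is the vanishing of the asymptotic volume ratio.
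\item The standard solution and the theorem that surgery caps evolve close to it, which are used in \cite[Lemma 3.6]{B}. We integrate one differential inequality along a curve instead.
\item The tangent cone at the tip of a horn, which underlies the estimate of curvature at bounded distance that \cite{B} quotes. Result IV is proved by volume monotonicity.
\end{enumerate}
Canonical neighborhoods at a fixed small scale remain a hypothesis of the theorem. We do not treat the estimates for collapsed regions in \cite[sec 4]{B}.

Several ingredients are Perelman's. Induction over scales through almost Euclidean balls comes from \cite[6.4, 6.6]{P2}. The blow-up in Result II is that of \cite[11.6]{P1} and \cite[6.5]{P2}; see also \cite{ST}. The obstruction to non-flat cones at the end of Result IV is the one in \cite[12.1]{P1}, which goes back to Hamilton's strong maximum principle. Lemma \ref{Lem:kappa} is a version of \cite[8.2]{P1} and \cite[6.3(a)]{P2}. We believe that derivative estimates have been integrated along curves of bounded $\LL$-length before, possibly in \cite{Br}, and claim no priority for this device. Our contribution is the descent on thick points, together with Result III and the proof of Result IV.

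Time-slices are orientable and 3 dimensional throughout.

\section{Ricci flows with surgery and quoted results} \label{sec:def}
\subsection{Definitions}
We use the notions of \cite[sec 2]{B} and recall the properties that enter the proof.

A \emph{Ricci flow with surgery} $\MM$ consists of smooth Ricci flows on consecutive time-intervals $[T^{i-1},T^i)$, where the surgery times $T^i$ form a discrete set. The time-slices $\MM(t)$ may have a boundary. An open subset of $\MM(T^i)$ is identified isometrically with an open set on which the preceding flow converges smoothly. The other points of $\MM(T^i)$ are \emph{surgery points}. A point $(x,t)$ \emph{survives} until time $t'<t$ if its worldline can be followed back to a point $(x,t')$. The \emph{parabolic neighborhood} $P(x,t,s,-\Delta)$ consists of those parts of the worldlines through $B(x,t,s)$ that exist during $[t-\Delta,t]$. It is \emph{non-singular} if the whole ball survives until time $t-\Delta$.

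Fix a \emph{surgery model}. This is a complete, rotationally symmetric metric $g_{\stan}$ on $\IR^3$ with $\sec\ge0$, which is a round half-cylinder of radius $1$ outside a compact subset of $M_{\stan}(D_{\stan})$. Here $M_{\stan}(D)$ is the $D$-ball around the origin.

\begin{Definition}[precise cutoff] \label{Def:cutoff}
Of a flow that is \emph{performed by $\delta$-precise cutoff} we use two properties.
\begin{enumerate}[label=(\arabic*)]
\item The time-slices are complete. At each point $(x,t)$ we have $\scal\ge-\frac3{2t}$, and there is an $X>0$ with $\sec\ge-X$ and $\scal\ge2X(\log(2Xt)-3)$.
\item Each surgery point at time $T$ lies in $\Phi(M_{\stan}(D_{\stan}))$ for an embedding $\Phi:M_{\stan}(\delta^{-1})\to\MM(T)$ such that $\lambda^{-2}\Phi^*g(T)$ is $\delta$-close to $g_{\stan}$ in $C^{[\delta^{-1}]}$, for some $\lambda\le\delta\sqrt T$.
\end{enumerate}
\end{Definition}

An \emph{$\eps$-neck} of radius $\lambda$ is an open set which, after rescaling by $\lambda^{-1}$, is $\eps$-close in $C^{[\eps^{-1}]}$ to the unit cylinder $S^2\times(-\eps^{-1},\eps^{-1})$. Its \emph{centers} are the points of $S^2\times\{0\}$. It is \emph{strong} if it survives backwards for time $\lambda^2$ and stays $\eps$-close to the shrinking cylinder. An \emph{$(\eps,E)$-cap} is an open set $U$, diffeomorphic to a ball or to $\IR P^3$ minus a closed ball, in which the complement of some compact set is an $\eps$-neck. The points of this compact set are its \emph{centers}. One requires that $|{\Rm}|$ varies on $U$ by a factor of at most $E^2$ and that $(\diam U)^2|{\Rm}|<E^2$.

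\begin{Definition}[canonical neighborhood assumptions] \label{Def:CNA}
The assumptions $CNA(r,\eps,E,\eta)$ imply the following at each point $(x,t)$ with $|{\Rm}|\ge r^{-2}$. We have
\begin{equation} \label{eq:der}
\big|\nabla|{\Rm}|^{-1/2}\big|<\eta^{-1},\qquad\big|\partial_t|{\Rm}|^{-1}\big|<\eta^{-1},
\end{equation}
and one of two cases occurs:
\begin{enumerate}[label=(\arabic*)]
\item The point is a center of a strong $\eps$-neck or of an $(\eps,E)$-cap, and $\vol B(x,t,s)>\eta s^3$ for $0<s\le|{\Rm}|^{-1/2}(x,t)$.
\item Its component is closed and has positive, $E^2$-pinched sectional curvatures.
\end{enumerate}
\end{Definition}

Finally, the \emph{$\LL$-length} of a space-time curve $\gamma:[t',t_1]\to\MM$, based at its final time, is
\[ \LL(\gamma)=\int_{t'}^{t_1}\sqrt{t_1-t}\,\big(|\gamma'|^2+\scal\big)\,dt. \]

\subsection{Results taken from the literature}
We freely use Laplacian and Bishop--Gromov comparison, the splitting theorem and the local form of Hamilton's compactness theorem. We use Cohn-Vossen's theorem that a complete surface of non-negative curvature has finite total curvature. We also use Shi's local derivative estimates, including the version in which bounds on $\nabla^k\Rm$, $k\le m$, at the initial time yield such bounds up to that time \cite[Theorem 3.29]{MT}. Beyond these we need four facts.

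\begin{Lemma}[distance distortion, {\cite[8.3]{P1}}] \label{Lem:dist}
Let $x,y\in\MM(t)$ be joined by a minimizing geodesic that avoids the boundary and all surgery points. Then, in the barrier sense and for a universal $C$:
\begin{enumerate}[label=(\alph*)]
\item If $|{\Rm}|\le s^{-2}$ on $B(x,t,s)$ and $\dist_t(x,y)\ge s$, then $(\partial_t-\triangle)\dist_t(x,\cdot)\ge-C/s$ at $y$.
\item If $|{\Rm}|\le s^{-2}$ on $B(x,t,s)\cup B(y,t,s)$, then $\frac{d}{dt}\dist_t(x,y)\ge-C/s$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}[asymptotic volume ratio, {\cite[11.4]{P1}}] \label{Lem:AVR}
Consider a complete, ancient, 3 dimensional Ricci flow with bounded, non-negative sectional curvature. If there is a $v>0$ such that, for all $s$, all $s$-balls at all times have volume at least $vs^3$, then the flow is flat.
\end{Lemma}

\begin{Lemma}[$\LL$-geometry, {\cite[sec 7]{P1}, \cite[Chapter 6, Theorem 8.1]{MT}}] \label{Lem:L}
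Let $z_1\in\MM(t_1)$ and $\tau_0\in[\frac14,1]$, and write $\tau=t_1-t$. For $z$ with $0<\tau\le\tau_0$, let $L(z)$ be the infimum of $\LL$ over the space-time curves from $z$ to $z_1$. Assume that the curves of this kind with $\LL\le\Lambda+1$ lie in a compact set without boundary or surgery points. Then $L$ is attained and lower semicontinuous where $L\le\Lambda$, and:
\begin{enumerate}[label=(\alph*)]
\item $(\partial_t-\triangle)(2\sqrt\tau L)\ge-6$ in the barrier sense where $L\le\Lambda$.
\item Suppose that $L\le\Lambda$ on an open subset of $\MM(t_1-\tau_0)$ of volume at least $v$. Let $s\le\frac12$ be such that $P(z_1,s,-s^2)$ is non-singular, misses the boundary and has $|{\Rm}|\le s^{-2}$. Then $\vol B(z_1,s)\ge\kappa s^3$, where $\kappa=\kappa(\Lambda,v)>0$.
\end{enumerate}
\end{Lemma}

The last fact does not involve the flow. We recall its proof.

\begin{Lemma}[cf {\cite[6.6]{P2}}] \label{Lem:ball}
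For every $w>0$ there is a $\theta\in(0,\frac12)$ such that: \\
If a relatively compact ball $B(x,s)$ misses the boundary, has $\sec\ge-s^{-2}$ and has volume at least $ws^3$, then $\vol B(y,\theta s)\ge(\theta s)^3$ for some $y\in B(x,s/2)$.
\end{Lemma}

\begin{proof}
Otherwise take counterexamples with $s=1$ and $\theta\to0$. They subconverge to a 3 dimensional space that locally has curvature $\ge-1$. By \cite{BGP}, the volumes converge to the Hausdorff measure, and the points with tangent cone $\IR^3$ are dense. A small ball around such a point has volume ratio greater than $4$, and so do the balls that approximate it. By Bishop--Gromov, all smaller concentric balls have volume ratio greater than $1$, a contradiction.
\end{proof}

\section{The long-time curvature estimate} \label{sec:statement}
\subsection{Statement of the estimate} \label{subsec:statement}
For $z=(x,t)$ we write $B(z,s)=B(x,t,s)$ and $P(z,s)=P(x,t,s,-s^2)$.

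\begin{Definition}[thick points]
Let $\rho(z)$ be the supremum of all $s$ such that $B(z,s)$ misses the boundary and has $\sec\ge-s^{-2}$. We call $z$ \emph{$w$-thick} if $0<\rho(z)<\infty$ and $\vol B(z,\rho(z))\ge w\rho(z)^3$.
\end{Definition}

The definition of $\rho$ in \cite{B} does not mention the boundary. By assumption (ii) below, this makes no difference to the theorem.

\begin{Theorem}[{\cite[Proposition 3.2]{B}}] \label{Thm:main}
There is a universal $\eps_0>0$ with the following property. Given $w,r,\eta>0$, $E<\infty$, $1\le A<\infty$ and $m\ge0$, there are positive constants $\tau,\overline r,C_1,Z,K_0,K_1,\ldots$ depending on $(w,A,E,\eta)$, a constant $\widehat r=\widehat r(w,E,\eta)>0$ and a constant $\delta=\delta(r,w,A,E,\eta,m)>0$ such that:

Let $r_0^2\le t_0/2$. Let $\MM$ be a Ricci flow with surgery on $[t_0-r_0^2,t_0]$ that is performed by $\delta$-precise cutoff and satisfies $CNA(r\sqrt{t_0},\eps_0,E,\eta)$. Suppose that its time-slices are complete, possibly with boundary, and that its curvature is bounded on every compact time-interval free of surgery times. Let $x_0\in\MM(t_0)$. Whenever a point $x\in B(x_0,t_0,r_0)$ survives until a time $t\in[t_0-\frac1{10}r_0^2,t_0]$, assume that
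\begin{enumerate}[label=(\roman*)]
\item each space-time curve on an interval $[t',t]\subset[t_0-\frac1{10}r_0^2,t_0]$ that meets $\partial\MM$ and ends in $B(x,t,(A+3)r_0)$ has $\LL>Zr_0$,
\item $B(x,t,2(A+3)r_0+r\sqrt{t_0})$ misses $\partial\MM(t)$.
\end{enumerate}
Assume also that
\begin{enumerate}[label=(\roman*),start=3]
\item $0<r_0\le\overline r\sqrt{t_0}$,
\item $\sec\ge-r_0^{-2}$ on $B(x_0,t_0,r_0)$,
\item $\vol B(x_0,t_0,r_0)\ge wr_0^3$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item $|\nabla^k{\Rm}|<K_mr_0^{-2-k}$ on $B(x_0,t_0,Ar_0)$ for $k\le m$.
\item If $r_0=\rho(x_0,t_0)$, then $r_0>\widehat r\sqrt{t_0}$.
\item If the cutoff is $\delta'$-precise, where $\delta'\le\delta$ and $C_1\delta'\sqrt{t_0}\le r_0$, then $P(x_0,t_0,Ar_0,-\tau r_0^2)$ is non-singular, and on it $|\nabla^k{\Rm}|<K_kr_0^{-2-k}$ for all $k\ge0$.
\end{enumerate}
\end{Theorem}

The proof is completed at the end of section \ref{sec:proof}.

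\subsection{Conventions and first consequences of the assumptions} \label{subsec:conv}
From now on $\MM$ is as in the theorem, rescaled so that $t_0=1$. Decreasing $r$ weakens the assumptions, so we may take $r$ to be small. The constant $\eps_0$ is fixed in Lemmas \ref{Lem:CNAnarrow} and \ref{Lem:small}.

Constants $c,C$ may depend on $E$, $\eta$, the surgery model and the parameters named in the statement at hand. They never depend on $r$, $r_0$ or $\delta$. \emph{Each statement below is made under the proviso that $r_0$ is small and $Z$ is large in terms of these data, and that $\delta$ is small in terms of these data and $r$.} So in a sequence of counterexamples we may assume that $r_0\to0$ and that $\delta$ is as small as we wish in terms of $r$.

When a statement concerns a point at time $t$ and a scale $s$, it is understood that
\begin{equation} \label{eq:time}
t-s^2\ge1-\tfrac1{10}r_0^2.
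\end{equation}
In particular $s<r_0$. We often rescale within a proof, but inequalities that involve $r$ or $\delta$ always refer to the normalization $t_0=1$.

\begin{Definition}[regular points]
Let $q(z)$ be the supremum of all $s\le1$ such that $|{\Rm}|\le s^{-2}$ on $P(z,s)$, which is allowed to be singular. We call $z$ \emph{$(w,s)$-regular} if $q(z)\ge s$ and $\vol B(z,s)\ge ws^3$.
\end{Definition}

Both $q$ and $\rho$ are $1$-Lipschitz on time-slices. Suppose that $\rho\ge s$ along a curve of length at most $Ds$ from $z$ to $z'$. Then Bishop--Gromov, applied in steps of length $s/2$, gives
\begin{equation} \label{eq:chain}
\lambda^{-3}\vol B(z',\lambda)\ge c(D)\,s^{-3}\vol B(z,s)\qquad\text{for }\lambda\le s.
\end{equation}
Suppose next that $q(z)\ge s$ at $z=(x,t)$, and that $P(z,s)$ is non-singular and misses the boundary. Lengths in $P(z,s)$ then change by a factor less than $10$. So for $t'\in[t-s^2,t]$
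\begin{equation} \label{eq:worldline}
B(x,t',\tfrac1{10}s)\subset P(z,s),\qquad q(x,t')\ge\tfrac1{10}\sqrt{t'-t+s^2},
\end{equation}
and $\vol B(x,t',\frac1{10}s)\ge c\vol B(z,s)$.

\emph{Pinching.} Definition \ref{Def:cutoff}(1) gives, for every $\eps>0$,
\begin{equation} \label{eq:pinch}
\scal\ge-3,\qquad\sec\ge-\eps|{\Rm}|-C(\eps),\qquad|{\Rm}|\le C(\scal+4).
\end{equation}
Hence all blow-up limits below have $\sec\ge0$. Moreover, for given $c$ and $D$,
\begin{equation} \label{eq:qrho}
\text{if $B(z,Ds)$ misses the boundary and has $q\ge cs$, then $\rho(z)\ge Ds$.}
\end{equation}

\emph{The derivative estimates.} Let $f=\min\{|{\Rm}|^{-1/2},r\}$. By \eqref{eq:der}, $f$ is $\eta^{-1}$-Lipschitz in space and $f^2$ is $\eta^{-1}$-Lipschitz along worldlines. So for some $c_1=c_1(\eta)\in(0,\frac12)$
\begin{equation} \label{eq:qRm}
2c_1\min\{|{\Rm}|^{-1/2},r\}\le q\le|{\Rm}|^{-1/2}.
\end{equation}

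\emph{Surgeries.} Let $\Phi$ and $\lambda$ be as in Definition \ref{Def:cutoff}(2). We have $f\le C\lambda$ on the cylindrical part, so the Lipschitz bound yields
\begin{equation} \label{eq:surg}
|{\Rm}|\ge c\lambda^{-2}\ge c\delta^{-2}>\delta^{-1}\qquad\text{on }\Phi(M_{\stan}(D_{\stan}+10)).
\end{equation}
Thus a point with $|{\Rm}|\le\delta^{-1}$ is not a surgery point. A minimizing geodesic between two such points contains no surgery point either. Otherwise it would cross a cylinder of radius about $\lambda$ and length about $10\lambda$ twice, and could be shortened.

\section{Proof of the estimate} \label{sec:proof}
\subsection{Curvature control along geodesics that run through tubes} \label{subsec:horn}
The following property takes the place of canonical neighborhoods.

\begin{Definition}[narrow points] \label{Def:narrow}
Let $K\ge2$. A point $z$ is \emph{$K$-narrow} if the following holds for every minimizing geodesic $\gamma$ through $z$ whose endpoints $p_\pm$ satisfy $q(p_-)\le q(z)/K$ and $q(p_+)\ge Kq(z)$:
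\begin{enumerate}[label=(\arabic*)]
\item $P(z,q(z)/K)$ contains no surgery points, and $\scal(z)\ge(Kq(z))^{-2}$.
\item If $z$ is a point of $\gamma$ nearest to some point $p$, then
\[ \dist(p,z)\le\min\big\{Kq(z),\tfrac1{10}\dist(z,p_-)\big\}. \]
\end{enumerate}
\end{Definition}

The property becomes weaker as $K$ increases. In (2), $z$ is also nearest to each point of a segment from $z$ to $p$. So if $B(z,2a)$ lies within distance $a$ of $\gamma$, then $\dist(p,z)\le a$.

\begin{Lemma} \label{Lem:CNAnarrow}
There is a $K_*\ge c_1^{-1}$ such that every point with $q\le c_1r$ is $K_*$-narrow and has $\scal\ge(K_*q)^{-2}$.
\end{Lemma}

\begin{proof}
By \eqref{eq:qRm}, such a point $z$ has $|{\Rm}|\ge4c_1^2q^{-2}>r^{-2}$. As $r$ is small, \eqref{eq:pinch} gives the bound on $\scal$. Let $U$ be the neck, cap or component from Definition \ref{Def:CNA}. By \eqref{eq:qRm}, $q$ varies on $U$ by a bounded factor. So for large $K_*$ both endpoints of $\gamma$ lie outside $U$, and $U$ is not a component. Nor is it a cap, because $\gamma$ would then cross the neck of the cap twice.

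So $U$ is a strong neck, of radius $\lambda$ comparable to $q(z)$, which gives (1). Since $\gamma$ minimizes, it crosses $U$ from one end to the other. For small $\eps_0$, the ball $B(z,8\lambda)$ therefore lies within distance $4\lambda$ of $\gamma$, and $\dist(z,p_-)\ge40\lambda$. This gives (2).
\end{proof}

\begin{Lemma} \label{Lem:horn}
For all $w,K,D$ there is a $c>0$ such that: \\
Let $z$ be $(w,s)$-regular and let $B(z,(D+1)s)$ miss the boundary. If all points of $B(z,Ds)$ with $q\le s/K$ are $K$-narrow, then $q\ge cs$ on $B(z,Ds)$.
\end{Lemma}

\begin{proof}
Take a sequence of counterexamples, rescaled so that $s=1$, with $\inf_{B(z,D)}q\to0$. We suppress the index.

\emph{Step 1: A tube.} Let $S_j=\{q\le K^{-j}\}$ in the time-slice of $z$, and let $a>0$. Far along the sequence, the sets $S_j$ with $1\le j\le2+D/a$ meet $B(z,D)$, and by \eqref{eq:pinch} we have $\sec\ge-1$ outside each of them. For some such $j\ge2$ we have $\dist(z,S_j)-\dist(z,S_{j-1})\le a$. Passing to a subsequence, we can arrange this with $a\to0$.

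Let $d=\dist(S_j,\cdot)$ and let $\gamma$ be a shortest geodesic from $S_j$ to $z$, parameterized so that $d(\gamma(u))=u$. Then $\rho(\gamma(u))\ge\min\{u,1\}$. Put $b=\frac1{2K}$. For $a<u<b$ the point $\gamma(u)$ is not in $S_{j-1}$, so
\[ Kq(\gamma(0))\le q(\gamma(u))\le K^{-2}+b\le K^{-1}\le q(z)/K. \]
Hence (1) and (2) of Definition \ref{Def:narrow} hold at $\gamma(u)$. Define
\[ T=\big\{p\;:\;2a<d(p)<b/2,\ \dist(p,\gamma)\le d(p)/2\big\}. \]
If $\gamma(u')$ is nearest to $p\in T$, then $\frac12d(p)\le u'\le\frac32d(p)$. So
\begin{equation} \label{eq:tube}
\dist(p,\gamma)\le\min\big\{Kq(\gamma(u')),\tfrac1{10}u'\big\}\le\tfrac3{20}d(p).
\end{equation}
Thus $T$ is open and closed in $\{2a<d<b/2\}$.

For $2a<u<b/4$ put $T_u=T\cap\{u<d<2u\}$ and
\[ \sigma(u)=\min\Big\{u,\;K\max_{[u/2,3u]}q\circ\gamma\Big\}. \]
By \eqref{eq:tube}, $T_u$ is covered by at most $Cu/\sigma$ balls $B(\gamma(u'),\min\{2\sigma,u'/2\})$ with $u'\in[u/2,3u]$. These balls have $\sec\ge-1$, so
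\begin{equation} \label{eq:volT}
\vol T_u\le Cu\,\sigma(u)^2\le Cu^3.
\end{equation}
On the other hand, $T_u\supset B(\gamma(\frac32u),\frac12u)$. Applying \eqref{eq:chain} along $\gamma$, starting at $z$, we get $\vol T_{b/8}\ge c$.

\emph{Step 2: Volume monotonicity.} Shortest geodesics from $T$ to $S_j$ run in the region where $\sec\ge-1$. Hence $\triangle d\le2\coth d\le2/d+1$ on $T$ in the sense of distributions, and $\mu=(2/d+1)-\triangle d$ is a non-negative measure. Since $|\nabla d|=1$ almost everywhere,
\[ \Div\big(e^{-d}d^{-2}\nabla d\big)=-e^{-d}d^{-2}\mu. \]
Let $\chi$ be $0$ on $(-\infty,1]$, $1$ on $[2,\infty)$ and affine in between. For $2a<u_1<u_2<b/4$, the function $\zeta=\chi(d/u_1)-\chi(d/u_2)$ on $T$ is non-negative and has compact support. Testing with it, we obtain
\[ F(u_1)-F(u_2)=\int_T\zeta e^{-d}d^{-2}\,\mu\ge0,\qquad\text{where}\quad F(u)=\frac1u\int_{T_u}e^{-d}d^{-2}. \]
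So $F$ is monotone, and by Step 1 we have $c\le F\le C$ on $(2a,b/8]$. Since $a\to0$, we can choose $u\to0$ with $u/a\to\infty$ and $F(u/10)-F(10u)\to0$. Then
\begin{equation} \label{eq:mu}
u^{-2}\mu\big(T\cap\{u/5\le d\le10u\}\big)\longrightarrow0.
\end{equation}

Since $\vol T_u\ge cu^3$, \eqref{eq:volT} gives $\sigma(u)\ge cu$. So there is a point $y=\gamma(u')$, $u'\in[u/2,3u]$, with $q(y)\ge cu$. We also have $q(y)\le2u'$, because $q(\gamma(0))\le q(y)/2$. One of the boundedly many balls that cover $T_u$ has volume at least $cu^3$. Hence $\vol B(y,u/2)\ge cu^3$ by \eqref{eq:chain}.

\emph{Step 3: The limit.} Rescale by $u^{-1}$. By Definition \ref{Def:narrow}(1), the flows on parabolic neighborhoods of $y$ of a fixed small size subconverge to a smooth flow with $\sec\ge0$ and $\scal(y)>0$. The functions $d$ subconverge to a distance function on the final slice. By \eqref{eq:mu} it solves $\triangle d=2/d$ weakly, so it is smooth. Bochner's formula gives
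\[ |\nabla^2d|^2+\Ric(\nabla d,\nabla d)=2d^{-2}. \]
As $\nabla^2d$ annihilates $\nabla d$, we have $|\nabla^2d|^2\ge\frac12(\triangle d)^2=2d^{-2}$. So equality holds, which means that $V=d\,\nabla d$ satisfies $\nabla V=\mathrm{id}$.

It follows that $\Rm(\cdot,\cdot)V=0$ and $\Ric(V,\cdot)=0$. Differentiating the latter identity twice gives $(\triangle\Ric)(V,V)=2\scal$. The quadratic terms in the evolution equation of $\Ric$ vanish on $(V,V)$. So at $y$
\[ \Ric(V,V)=0,\qquad(\partial_t\Ric)(V,V)=2\scal>0. \]
Then $\Ric$ has a negative eigenvalue at slightly earlier times, a contradiction.
\end{proof}

\subsection{Curvature control in the absence of earlier thick points} \label{subsec:back}
We begin with the scales below $r$.

\begin{Lemma} \label{Lem:small}
For every $w>0$ there is a $c>0$ such that: \\
If $s\le\min\{\rho(z),r\}$ and $\vol B(z,s)\ge ws^3$, then $q(z)\ge cs$.
\end{Lemma}

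\begin{proof}
Lemma \ref{Lem:ball} gives a ball $B(z',s')\subset B(z,s/10)$ with $s'=cs$ and volume at least $s'^3$. We claim that $Q=|{\Rm}|(z')\le Cs'^{-2}$. If $Qs'^2$ is very large, then Definition \ref{Def:CNA} applies at $z'$. Case (2) is impossible, since the component would have volume at most $CQ^{-3/2}<s'^3$. In case (1) there is an $\eps_0$-neck of radius $\lambda\le CQ^{-1/2}$ with a center within $CQ^{-1/2}$ of $z'$. The ball of radius $\lambda/(2\eps_0)$ around this center has volume ratio at most a universal multiple of $\eps_0^2$. By \eqref{eq:chain}, this ratio also has a universal positive lower bound. For a small universal $\eps_0$ this is a contradiction.

By \eqref{eq:qRm}, $z'$ is therefore $(c,cs)$-regular. Lemmas \ref{Lem:CNAnarrow} and \ref{Lem:horn} now give $q\ge cs$ on $B(z',s/5)$, which contains $z$.
\end{proof}

At larger scales we have to move backwards in time. The following neighborhoods keep track of such moves.

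\begin{Definition}[reachable points]
Consider paths made of finitely many pieces of two kinds. A curve in a time-slice costs its length. A segment of a worldline, traversed backwards, on which $|{\Rm}|\le\delta^{-1}$ costs $\sqrt{\Delta}+\int q^{-1}dt$, where $\Delta$ is its duration. Let $N(z,a)$ be the set of endpoints of such paths that start at $z$ and cost less than $a$.
\end{Definition}

Note that $B(z,a)\subset N(z,a)$, and that $N(z',a')\subset N(z,a+a')$ for $z'\in N(z,a)$. The points of $N(z,a)$ precede $z$ by less than $a^2$ in time.

\begin{Lemma} \label{Lem:back}
There is a universal $c_0>0$, and for every $w>0$ there is a $c>0$, such that: \\
If $s\le\rho(z)$ and $\vol B(z,s)\ge ws^3$, then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $q(z)\ge cs$.
\item $s>r$, and there is a $c_0w$-thick point $z'\in N(z,s)$ with $\frac14s\le\rho(z')\le\frac12s$ and $B(z',\frac1{10}s)\subset P(z,s)$.
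\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:small} we may assume that $s>r$. Rescale and shift time so that $s=1$ and $z=(x,0)$. Choose $c_0$ such that $\vol B(z,\frac18)\ge2c_0w$. Let $\tau_*\le\frac1{100}$ be a constant that we fix below. Let $t_*\in[-\tau_*,0]$ be minimal such that $x$ survives until time $t_*$ and
\begin{equation} \label{eq:cont}
\rho(x,t)\ge\tfrac12,\qquad\vol B(x,t,\tfrac14)\ge c_0w\qquad\text{for all }t\in[t_*,0].
\end{equation}
The minimum exists because the time-slices vary continuously from the right.

Let $G=\{(y,t):t_*\le t\le0,\ \dist_t(x,y)<\frac38\}$. On $G$ we have $\rho\ge\frac18$. By \eqref{eq:chain}, all balls of radius at most $\frac18$ with center in $G$ have volume ratio at least $c$. Lemma \ref{Lem:small}, used at scale $r/8$, shows that $|{\Rm}|\le Cr^{-2}<\delta^{-1}$ on $G$. So $G$ contains no surgery points.

\begin{Claim}
Let $h(y,t)=\min\{\frac38-\dist_t(x,y),\sqrt{t-t_*}\}$. Then $q\ge ch$ on $G$, where $c$ does not depend on $\tau_*$.
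\end{Claim}

\begin{proof}
Otherwise there is a sequence of counterexamples in which the positive number $\inf q/h$ tends to $0$. Choose $z_1=(y_1,t_1)$ where the infimum is attained up to a factor of $2$, and put $q_1=q(z_1)$ and $h_1=h(z_1)$. On the set
\[ \big\{(y,t)\;:\;t_1-\tfrac12h_1^2\le t\le t_1,\ \dist_t(x,y)\le\dist_{t_1}(x,y_1)+\tfrac12h_1\big\} \]
we have $h\ge h_1/2$, hence $q\ge q_1/4$. By Lemma \ref{Lem:dist}(b), a worldline in this set recedes from $x$ backwards in time with speed at most $C/q_1$. Since $q_1/h_1\to0$, the set eventually contains $P(z_1,Dq_1)$ for every fixed $D$.

So after rescaling by $q_1^{-1}$ we obtain a complete ancient limit. It has bounded, non-negative curvature, and all its volume ratios are at least $c$. By Lemma \ref{Lem:AVR} it is flat. Then $q(z_1)\ge2q_1$ far along the sequence, which is absurd.
\end{proof}

Follow a point of the closure of $B(z,\frac18)$ backwards in time. While its distance from $x$ is at most $\frac14$, we have $q\ge c\sqrt{t-t_*}$ at both points. By Lemma \ref{Lem:dist}(b), this distance stays below $\frac18+C\sqrt{\tau_*}$. Fix $\tau_*$ so that this is less than $\frac15$, and so that the worldline of $x$ over $[t_*,0]$ costs less than $\frac12$.

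The closed ball then survives until time $t_*$, where it lies in $B(x,t_*,\frac15)$. There its volume exceeds $c_0w$, because $\scal\ge-3$. It also contains $B(x,t_*,\frac19)$, because $\Ric\ge-8$ on $G$ and $\frac18e^{-8\tau_*}>\frac19$.

If $t_*=-\tau_*$, the Claim gives (a). Otherwise, for all $t$ slightly less than $t_*$, the point $x$ survives until time $t$, and we have
\[ \rho(x,t)\ge\tfrac14,\qquad\vol B(x,t,\tfrac14)>c_0w,\qquad B(x,t,\tfrac1{10})\subset P(z,1) \]
and $(x,t)\in N(z,1)$. By the minimality of $t_*$, we have $\rho(x,t)<\frac12$ for some such $t$. This gives (b).
\end{proof}

\subsection{Narrowness in non-collapsed regions without thick points} \label{subsec:narrow}

\begin{Lemma} \label{Lem:narrow}
For every $\kappa>0$ there is a $K<\infty$ such that: \\
Let $z$ be a point, consider the scale $s=Kq(z)$, and assume that
\begin{enumerate}[label=(\roman*)]
\item $B(z,s)$ misses the boundary, and $\vol B(z',q(z'))\ge\kappa q(z')^3$ for all $z'\in B(z,s)$,
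\item $N(z,s)$ contains no $K^{-1}$-thick point with $\rho\le s$.
\end{enumerate}
Then $z$ is $K$-narrow.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:CNAnarrow} we may assume that $q(z)>c_1r$. Then $P(z,q(z))$ is non-singular by \eqref{eq:surg}. Rescale and shift time so that $q(z)=1$ and $z=(x,0)$.

\begin{Claim1}
For every $D$, if $K$ is large in terms of $\kappa$ and $D$, then $q\ge c(\kappa,D)$ on $B(x,t,D)$ for all $t\in[-1,0]$.
\end{Claim1}

\begin{proof}
By \eqref{eq:worldline}, the point $(x,t)$ lies in $N(z,22)$, and it has $\rho\ge\frac1{10}$ and $\vol B(x,t,\frac1{10})\ge c\kappa$. For large $K$, assumption (ii) therefore forces $\rho(x,t)\ge D+1$. Each $z'\in B(x,t,D)$ then has $\rho(z')\ge1$, and $\vol B(z',1)\ge w(\kappa,D)>0$ by \eqref{eq:chain}. Apply Lemma \ref{Lem:back} at $z'$. For large $K$, assumption (ii) excludes alternative (b).
\end{proof}

\begin{Claim2}
If $K$ is large in terms of $\kappa$, then $\scal(z)\ge c(\kappa)$.
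\end{Claim2}

\begin{proof}
By Claim 1, $q\ge c$ on the closure of $P(z,1)$. Consider a curve of length $c'$ at time $0$ that starts in the closure of $B(z,1)$. While its length is below $c$, the curvature along it is at most $c^{-2}$, so the logarithm of its length changes at a bounded rate. For small $c'=c'(\kappa)$, the length therefore stays below $c$ during $[-1,0]$. If also $(1+c')^2\le1+c^2$, it follows that $|{\Rm}|\le c^{-2}$ on $P(z,1+c')$. In particular, this neighborhood is non-singular.

If the claim failed, these neighborhoods would subconverge to a connected flow with $\sec\ge0$ and $\scal(z)=0$. By the strong maximum principle for $\partial_t\scal=\triangle\scal+2|{\Ric}|^2$, this flow is flat. But since $q(z)=1$, we have $|{\Rm}|=1$ somewhere in the closure of $P(z,1)$.
\end{proof}

Now suppose that the lemma fails along a sequence with $K\to\infty$. Let $\gamma$ be a geodesic for which Definition \ref{Def:narrow} is violated. By Claim 2, it is property (2) that fails. By Claim 1, \eqref{eq:surg} and Shi's estimates, the time-$0$ slices, based at $z$, subconverge smoothly to a complete manifold with $\sec\ge0$. The functions $q$ subconverge to a positive $1$-Lipschitz function. So both endpoints of $\gamma$ go to infinity, and $\gamma$ subconverges to a line. The limit splits along this line as $\Sigma\times\IR$.

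Each point of $B(z,D)$ satisfies the assumptions of the lemma with $(K-D)/(D+1)$ in place of $K$. So Claim 2, or Lemma \ref{Lem:CNAnarrow}, applies to it. Hence at every point $p$ of the limit
\[ \scal(p)\ge c\,q(p)^{-2},\qquad\vol B(p,q(p))\ge\kappa q(p)^3, \]
with $c$ independent of $p$. For $p\in\Sigma$, the disk of radius $q(p)/2$ around $p$ in $\Sigma$ thus has area at least $\kappa q(p)^2/8$, and total curvature at least $c$. If $\Sigma$ were non-compact, these disks would leave every compact set as $p\to\infty$, because $q$ is $1$-Lipschitz. This contradicts the theorem of Cohn-Vossen.

So $\Sigma$ is compact. Put $a=\diam\Sigma+1$. Far along the sequence, $B(z,2a)$ lies within distance $a$ of $\gamma$, while $K$ and $\dist(z,p_-)$ tend to infinity. Then property (2) holds, a contradiction.
\end{proof}

\subsection{Non-collapsing at bounded distance from regular points}
Let
\[ W=P(x_0,1,r_0,-\tfrac1{10}r_0^2). \]
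This is the set of points $(x,t)$ at which assumptions (i) and (ii) of Theorem \ref{Thm:main} are imposed. Assumption (i) is used only in the next lemma.

\begin{Lemma} \label{Lem:kappa}
For all $w,D$ there is a $\kappa>0$ such that: \\
Let $z=(x,t)\in W$ be $(w,s)$-regular, where $s>r$ and $(D+2)s\le(A+3)r_0$. Let $t_1\in[t-\frac12s^2,t]$ and $z_1\in B(x,t_1,(D+1)s)$. If $q(z_1)\le s$, then $\vol B(z_1,q(z_1))\ge\kappa q(z_1)^3$.
\end{Lemma}

\begin{proof}
By \eqref{eq:surg}, $P(z,s)$ is non-singular. So the worldline of $x$ lies in $W$ during $[t-s^2,t]$.

If $q(z_1)\le c_1r$, then Definition \ref{Def:CNA} applies at $z_1$. In case (1) it contains the volume bound. In case (2) the bound follows by Bishop--Gromov from $\vol B(x,t_1,\frac1{10}s)\ge cs^3$. So assume that $q(z_1)>c_1r$. Let $\tau$ denote the time remaining until $t_1$.

\begin{Claim}
The space-time curves that start at time $t-s^2$ or later, end at $z_1$ and have $\LL\le1$ lie in a compact set on which $|{\Rm}|\le\delta^{-1}$.
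\end{Claim}

\begin{proof}
By \eqref{eq:pinch}, such a curve $\gamma$ satisfies
\begin{equation} \label{eq:action}
\int\sqrt\tau\,\big(|\gamma'|^2+|{\Rm}|\big)\,d\tau\le C.
\end{equation}
By Cauchy--Schwarz, its length over $\{\tau\le\tau_1\}$ is at most $C\tau_1^{1/4}$. For $\tau_1=cr^4$, this part of $\gamma$ therefore stays in $P(z_1,c_1r)$. Along the remaining part, \eqref{eq:der} gives
\[ \Big|\frac d{d\tau}\log\max\{|{\Rm}|,r^{-2}\}\Big|\le C\big(|{\Rm}|^{1/2}|\gamma'|+|{\Rm}|\big)\le C\big(|\gamma'|^2+|{\Rm}|\big). \]
By \eqref{eq:action}, the integral of the right hand side is at most $C\tau_1^{-1/2}$. So $|{\Rm}|\le\exp(Cr^{-2})$ along $\gamma$. By \eqref{eq:qRm}, $q\ge q_0$ along $\gamma$ for some $q_0>0$ that depends on $r$ but not on $\delta$. We may assume that $\delta<q_0^2$.

By \eqref{eq:action} again, $\gamma$ needs a definite time to leave $P(z',q_0/2)$, for any of its points $z'$. Induction over finitely many time steps shows that all the curves lie in finitely many non-singular parabolic neighborhoods of radius $q_0$, on which $|{\Rm}|\le q_0^{-2}$.
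\end{proof}

Rescale and shift time so that $s=1$ and $z=(x,0)$. From now on $t$ denotes the time variable. For any $\Lambda=\Lambda(w,D)$, the Claim and assumption (i) allow us to use Lemma \ref{Lem:L}, provided that $r_0$ is small and $Z$ is large.

We have $\scal\ge-1$, hence $L\ge-\frac23\tau^{3/2}$. So Lemma \ref{Lem:L}(a) gives $(\partial_t-\triangle)L\ge-4\tau^{-1/2}$. The function $H=L-10\sqrt\tau+12$ thus satisfies $H\ge\max\{L,1\}$, and
\begin{equation} \label{eq:H}
(\partial_t-\triangle)H\ge1\qquad\text{where }L\le\Lambda.
\end{equation}
Along the worldline of $z_1$ we have $H\to12$ as $\tau\to0$.

We compare $H$ with a subsolution on $[-\frac34,t_1]$. Let $d=\dist_t(x,\cdot)$ and $h=a(t)-d^2$, where $a$ is affine with $a(-\frac34)=\frac1{100}$ and $a(t_1)=(D+2)^2$. Consider points with $h>0$ and $L\le\Lambda$. There Lemma \ref{Lem:dist}(a) applies, by assumption (ii) of the theorem and the Claim. It gives $(\partial_t-\triangle)d\ge-C(1+1/d)$, hence $(\partial_t-\triangle)h\le C$. The latter also holds at $d=0$, where $h$ is smooth. Since $|\nabla h|^2=4(a-h)$,
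\[ (\partial_t-\triangle)h^2\le2Ch-8(a-h)\le(2C+8)h-\tfrac8{100}\le C'h^2. \]
So $\psi=20e^{C'\tau}\max\{h,0\}^2$ is a subsolution at these points. Moreover $\psi(z_1)\ge20$.

Take $\Lambda\ge\max\psi$. The set $\{H\le\psi\}$ is non-empty, and by compactness it has an earliest point $z_2$. At this point $h>0$ and $L\le\max\psi$. By \eqref{eq:H} and the maximum principle, $z_2$ lies at time $-\frac34$. So $z_2\in B(x,-\frac34,\frac1{10})\subset P(z,1)$.

Joining points to $z_2$ inside $P(z,1)$, we find that $L\le C$ on the whole time-$(-1)$ slice of $P(z,1)$. This slice has volume at least $cw$. Increase $\Lambda$ to this bound, and apply Lemma \ref{Lem:L}(b) at scale $q(z_1)/2$.
\end{proof}

\subsection{The two descents}
The first descent spreads curvature control from one regular point to any bounded distance.

\begin{Proposition} \label{Prop:spread}
For all $w,D$ there is a $c>0$ such that: \\
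If $z=(x,t)\in W$ is $(w,s)$-regular and $(D+2)s\le(A+3)r_0$, then $q\ge cs$ on $B(z,Ds)$.
\end{Proposition}

\begin{proof}
For $s\le r$ this follows from Lemmas \ref{Lem:CNAnarrow} and \ref{Lem:horn}. So let $s>r$.

By \eqref{eq:worldline}, $q\ge s/20$ on the worldline of $x$ during $[t-\frac12s^2,t]$. By Lemma \ref{Lem:dist}(b), the distance to this worldline increases along a path by at most a universal multiple of its cost, for as long as this distance is below $(D+2)s$ and the time is in that interval. So there is a small universal multiple $a$ of $s$ such that, for every $y\in B(z,Ds)$,
\[ N(y,7a)\subset\bigcup_{t'\in[t-s^2/4,\,t]}B(x,t',(D+1)s). \]
Lemma \ref{Lem:kappa} applies on $N(y,7a)$. By assumption (ii) of the theorem, the points of this set are at distance more than $r_0$ from the boundary. Let $\kappa$ be the constant from Lemma \ref{Lem:kappa}, and $K=K(\kappa)$ the constant from Lemma \ref{Lem:narrow}.

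\begin{Claim}
Let $w'>0$ and $y\in B(z,Ds)$. Then $N(y,a)$ contains no $w'$-thick point with $\rho\le a$.
\end{Claim}

\begin{proof}
We may assume that $w'\le\min\{K^{-1},c_0\}$. Suppose that $z_1$ is such a point, and write $\rho_1=\rho(z_1)$. If $\rho_1>r$ and $N(z_1,3\rho_1)$ contains a $w'$-thick point with $\rho\le\rho_1/2$, replace $z_1$ by that point and repeat. The process stops, and summing the geometric series shows that $N(z_1,3\rho_1)\subset N(y,7a)$ throughout. At the end,
\begin{equation} \label{eq:min}
\text{$\rho_1\le r$, or $N(z_1,3\rho_1)$ has no $w'$-thick point with $\rho\le\rho_1/2$.}
\end{equation}

By Lemma \ref{Lem:ball} there is a ball $B(z_2,c\rho_1)\subset B(z_1,\rho_1/2)$ with volume ratio at least $1$. For this ball, \eqref{eq:min} excludes alternative (b) of Lemma \ref{Lem:back}. So, after decreasing $c$, the point $z_2$ is $(c,c\rho_1)$-regular.

Let $K'=\max\{2K,K_*\}$. Every $z_3\in B(z_2,2\rho_1)$ with $q(z_3)\le\rho_1/K'$ is $K'$-narrow. If $\rho_1\le r$, this is Lemma \ref{Lem:CNAnarrow}. Otherwise it is Lemma \ref{Lem:narrow}. Indeed, $Kq(z_3)\le\rho_1/2$, so $N(z_3,Kq(z_3))\subset N(z_1,3\rho_1)$, and $q\le\rho_1\le s$ on $B(z_3,Kq(z_3))$. The two assumptions of that lemma thus follow from Lemma \ref{Lem:kappa} and \eqref{eq:min}.

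Lemma \ref{Lem:horn} now gives $q\ge c\rho_1$ on $B(z_2,2\rho_1)\supset B(z_1,\frac32\rho_1)$. By \eqref{eq:qrho}, $\rho(z_1)\ge\frac32\rho_1$, a contradiction.
\end{proof}

We have $\rho(z)\ge s>a$. By \eqref{eq:chain} there is a $w_1=w_1(w,D)>0$ such that $\vol B(y,a)\ge w_1a^3$ whenever $y\in B(z,Ds)$ and $\rho\ge a$ on a segment from $z$ to $y$. If $\rho\le a$ somewhere in $B(z,Ds)$, then a nearest such point has $\rho=a$ and is $w_1$-thick, contrary to the Claim.

So every $y\in B(z,Ds)$ has $\rho(y)>a$ and $\vol B(y,a)\ge w_1a^3$. Apply Lemma \ref{Lem:back} at $y$. The Claim, with $w'=c_0w_1$, excludes alternative (b). Hence $q(y)\ge ca$.
\end{proof}

The second descent finds a regular point.

\begin{Lemma} \label{Lem:seed}
There is a $c_2>0$ such that: \\
Let $z$ be a point at time $t$ and let $s\le\rho(z)$. If $B(z,s)\subset W$, $\vol B(z,s)\ge s^3$ and $t-2s^2\ge1-\frac1{10}r_0^2$, then $q(z)\ge c_2s$.
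\end{Lemma}

\begin{proof}
Let $c_2\le1$ be the constant of Lemma \ref{Lem:back} for $w=1$, and let $(z,s)$ be a counterexample. Then $s>r$, and there is a $c_0$-thick point $z'$ with $\frac14s\le\rho(z')\le\frac12s$ and $B(z',\frac1{10}s)\subset P(z,s)\subset W$. By Lemma \ref{Lem:ball}, $B(z',\frac1{10}s)$ contains a ball $B(z'',\theta s)$ with volume ratio at least $1$, where $\theta\le\frac1{10}$ is universal. The pair $(z'',\theta s)$ satisfies the assumptions of the lemma.

If $q(z'')\ge c_2\theta s$, then Proposition \ref{Prop:spread} gives $q\ge cs$ on $B(z'',2s)\supset B(z',s)$. By \eqref{eq:qrho} we get $\rho(z')\ge s$, which is false. So $(z'',\theta s)$ is again a counterexample. Iterating, we reach a counterexample of radius at most $r$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
By Lemma \ref{Lem:ball} there is a ball $B(z,cr_0)\subset B(x_0,1,\frac1{10}r_0)$ with volume ratio at least $1$. By Lemma \ref{Lem:seed}, $z$ is $(c,cr_0)$-regular after decreasing $c$. Proposition \ref{Prop:spread}, applied to $B(z,(A+1)r_0)$, gives a constant $c_3=c_3(w,A,E,\eta)\in(0,\frac1{10})$ such that
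\begin{equation} \label{eq:final}
q\ge s:=c_3r_0\qquad\text{on }B\big(x_0,1,(A+\tfrac12)r_0\big).
\end{equation}
The preceding statements were invoked with parameters that depend only on $(w,A,E,\eta)$. So the provisos of subsection \ref{subsec:conv} determine $\overline r$, $Z$ and $\delta$ with the asserted dependence.

\emph{Assertion (b).} The assumptions for $A$ imply those for $A=1$, if we take $Z$ no smaller and $\delta$ no larger than the constants for $A=1$. If $r_0\le\widehat r(w,E,\eta)$, then \eqref{eq:final} for $A=1$ and \eqref{eq:qrho} give $\rho(x_0,1)\ge\frac32r_0$.

\emph{Assertion (c).} By \eqref{eq:surg}, surgery points have $|{\Rm}|\ge c\delta'^{-2}\ge cC_1^2r_0^{-2}$. For large $C_1$ this exceeds $s^{-2}$. Then $P(y,s)$ is non-singular for every $y\in B(x_0,1,Ar_0)$, and Shi's estimates give (c) with $\tau=c_3^2/2$.

\emph{Assertion (a).} Let $y\in B(x_0,1,Ar_0)$. If $P(y,s)$ contains no surgery point, we use Shi's estimates again. Otherwise let $T$ be the latest time at which it contains one, and let $\Phi$ and $\lambda$ belong to that surgery point as in Definition \ref{Def:cutoff}(2). The ball $B(y,s)$ survives until time $T$ with $|{\Rm}|\le s^{-2}$, so $\lambda\ge cs$ by \eqref{eq:surg}. At time $T$ the ball has diameter at most $20s\le C\lambda$. For small $\delta$ it therefore lies in the image of $\Phi$. If also $\delta^{-1}\ge m+2$, we obtain
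\[ |\nabla^k{\Rm}|\le C(k)\lambda^{-2-k}\le C'(k)s^{-2-k},\qquad k\le m, \]
on this ball at time $T$. Shi's estimates with initial derivative bounds give (a) at $y$.
\end{proof}

\end{document}
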